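\documentclass[aps,onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\cS}{{\cal S}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{\bf Asymmetric Vortices and the Full Set of Four-Site States in a Two-Dimensional Lattice with Diagonal Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the discrete nonlinear Schr\"odinger equation on the square lattice, with a weak nearest-neighbor coupling $\ep$ and a diagonal coupling $k\ep$. We find all standing waves that originate from one plaquette in the anti-continuum limit, prove that the list is complete, and resolve their bifurcations as $k$ varies. We show that (a) asymmetric vortices, which had been conjectured not to exist, do exist for $0<k<1$, and a second family near $k=\ep$ contains spectrally stable ones; (b) the dipole state, reported to become stable for $k>1$, remains unstable, while a new phase-shift state is stable in a window of width about $8\ep^3$ near $k=1$; (c) the eight-site vortex of charge two is spectrally stable precisely when $k\ge 1/\sqrt2+O(\ep)$. The classification for $0<k<1$ extends to all positive, summable kernels that decrease strictly with distance. All results are proved on the infinite lattice.
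\end{abstract}

\maketitle

\section{Introduction}

Nonlinear lattices support localized periodic motions in many physical settings~\cite{flach}. Discrete vortices, whose phase winds around a closed contour of excited sites, are among the most studied of these, and they have been observed in photonic lattices~\cite{exp}. The usual model for them is the discrete nonlinear Schr\"odinger (DNLS) equation~\cite{book}, which can be analyzed starting from the anti-continuum limit of uncoupled sites~\cite{macaub}.

The smallest contour of the square lattice, a plaquette of four sites, is highly degenerate. Its leading-order persistence conditions admit whole curves of solutions, among them the asymmetric vortices proposed by Alexander, Sukhorukov and Kivshar~\cite{sukh}. Pelinovsky, Kevrekidis and Frantzeskakis~\cite{pkf} showed that with nearest-neighbor coupling these vortices do not persist, in one case because of an obstruction of sixth order. Asymmetric vortices do persist on the eight-site contour, where they were found to be unstable. Later work on degenerate four-site states has treated chains with further neighbors, by Lyapunov--Schmidt methods~\cite{penati} and by normal forms~\cite{danesi}. There too the asymmetric families fail to persist.

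The work closest to ours is that of Kevrekidis~\cite{kev13}, which follows Ref.~\cite{kev09} and adds a diagonal coupling of relative strength $k$ to the square lattice. It derives the leading-order phases and eigenvalues of the plaquette states and compares them with computations. It conjectures that the asymmetric vortices with phases $(0,a,\pi,\pi+a)$ again fail to exist. It reports that the state $(0,\pi,\pi,0)$ becomes stable for $k>1$, in a ``double pitchfork'' at $k=1$. It also finds numerically that the vortex of charge $S=2$ is stabilized at $k\approx0.7$. None of these three points can be decided at leading order, and we know of no later work that decides them.

Here we settle all three, and we obtain the entire bifurcation diagram of the plaquette at small coupling $\ep$. The conjecture is false: for $0<k<1$ the members of the family with $\cos a=\pm k$ persist. Their phases contain a term of order $\ep^{3/2}$, so no power series in $\ep$ can produce them. The state $(0,\pi,\pi,0)$ keeps a real eigenvalue of order $\ep^2$, and the double pitchfork splits into three bifurcations. The threshold of the $S=2$ vortex tends to $1/\sqrt2$ as $\ep\to0$.

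Our approach rests on two observations. The symmetries of the plaquette turn the existence problem into a search for critical points on the faces, edges and interior of a cube. On the degenerate edges, the deciding coefficient is a sum of squares that can be read off from the tails of the wave. Section II sets up the reduced existence and stability problems. Section III treats the plaquette branch by branch, and then the $S=2$ vortex. Section IV summarizes the results and lists what remains open.

\section{Model and Theoretical Setup}

We consider, in $\ell^2(\mathbb Z^2)$,
\begin{equation}
i\frac{d\phi_l}{dz}+\ep(\cL\phi)_l+|\phi_l|^2\phi_l=0,\qquad (\cL\phi)_l=\sum_{l'}J_{ll'}\phi_{l'},
\label{dnls}
\end{equation}
where $J_{ll'}=1$ for nearest neighbors, $J_{ll'}=k$ for diagonal neighbors, and $J_{ll'}=0$ otherwise. After scaling the frequency to one, standing waves $\phi=e^{iz}u$ are the critical points of
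\begin{equation}
E(u)=\sum_l\Big(|u_l|^2-\tfrac12|u_l|^4\Big)-\ep\langle u,\cL u\rangle .
\end{equation}
Changing the sign of $u$ on one sublattice maps $(\ep,k)$ to $(-\ep,-k)$, so we take $\ep>0$. We fix any $0<\delta<1/2$ and $K>2$, and assume throughout that $|k|\le K$ and $0<\ep<\ep_0(\delta,K)$.

Let $\cS$ be a set of $N$ excited sites. By a \emph{state} we mean a critical point of $E$ in a fixed small $\ell^2$ neighborhood of the torus on which $u_l=e^{i\theta_l}$ for $l\in\cS$ and $u_l=0$ elsewhere. We reduce $E$ to a function of the phases in the standard way~\cite{pkf,reduction}, but keep the tails explicit. Write $u=(w,v)$, with $w$ on $\cS$ and $v$ outside it. Split $\cL$ into the corresponding blocks (indices $s$ and $o$), and put
\begin{equation}
G=\ep(1-\ep\cL_{oo})^{-1}\cL_{os},\qquad T=\ep\cL_{ss}+\ep\cL_{so}G .
\end{equation}
The outer equation $(1-\ep\cL_{oo})v=\ep\cL_{os}w+|v|^2v$ has a unique small solution, $v=Gw+|Gw|^2Gw+O(\ep^4)$. Substitution gives
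\begin{equation}
E=\sum_{l\in\cS}\Big(|w_l|^2-\tfrac12|w_l|^4\Big)-\langle w,Tw\rangle-\tfrac12\sum_{m\notin\cS}|(Gw)_m|^4-\sum_{m\notin\cS}|(Gw)_m|^6+O(\ep^7).
\label{eff}
\end{equation}
Now set $w_l=\sqrt{I_l}\,e^{i\theta_l}$. The equations $\partial E/\partial I_l=0$ have a unique solution near $I_l=1$, namely
\[
I_l=1-\ep h_l+O(\ep^2),\qquad h_l=\sum_{l'\in\cS}J_{ll'}\cos(\theta_l-\theta_{l'}).
\]
This defines a field $u(\theta)$ and a reduced energy $W(\theta)=E(u(\theta))$, whose critical points correspond one-to-one to the states. We use two expansions:
\begin{align}
W&=\frac N2-\ep\sum_{l\in\cS}h_l+\ep^2\Big[\tfrac12\sum_{l\in\cS}h_l^2-\sum_{m\notin\cS}\Big|\sum_{l\in\cS}J_{ml}e^{i\theta_l}\Big|^2\Big]+O(\ep^3),\label{W2}\\
W&=W^0-\tfrac12U+O(\ep^5),\qquad U(\theta)=\sum_{m\notin\cS}|(Ge^{i\theta})_m|^4 .\label{W4}
\end{align}
Here $W^0$ is the reduced energy obtained from the first two terms of Eq.~(\ref{eff}) alone. By the implicit function theorem, these functions are jointly analytic in $\ep$, $k$ and $\theta$, with $\theta$ in a fixed complex neighborhood of the torus. Remainders may therefore be differentiated. By uniqueness, the reduction respects the gauge symmetry, complex conjugation and the lattice symmetries of $\cS$.

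We also need the power $P(\theta)=\|u(\theta)\|^2$. Since $E$ is stationary under rescaling of $u(\theta)$, and $\partial_\ep W=-\langle u,\cL u\rangle$, we have
\begin{equation}
P=2W-\ep\,\partial_\ep W .
\label{power}
\end{equation}

We turn to stability. Use the real product $(a,b)={\rm Re}\langle a,b\rangle$. Let $H$ be the Hessian of $E$ at a state and $\Omega$ the multiplication by $2i$, both regarded as real operators and then complexified. Perturbations $e^{\lambda z}\xi$ obey $H\xi=\lambda\Omega\xi$. We call the state \emph{stable} if the spectrum of this problem is imaginary, and \emph{unstable} otherwise. At $\ep=0$ the spectrum is $\{0,\pm i\}$. The part near $\pm i$ remains imaginary, because the linearized flow conserves $H$ and $H$ is positive definite on the corresponding spectral subspace.

For the part near zero, decompose $\xi$ along the vectors $\tau_l=\partial u/\partial\theta_l$ and the space ${\cal Y}$ of variations of $I$ and $v$. By construction $H\tau_l\perp{\cal Y}$ and $(\tau_l,H\tau_{l'})=W''_{ll'}$. The ${\cal Y}$ block of $H-\lambda\Omega$ is invertible for $|\lambda|\le1/2$. Its elimination leaves the $N\times N$ matrix
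\begin{equation}
D(\lambda)=W''-\lambda\Gamma-\lambda^2M(\lambda),\qquad M(\lambda)=\Omega_{\tau{\cal Y}}(H_{\cal YY}-\lambda\Omega_{\cal YY})^{-1}\Omega_{{\cal Y}\tau},
\label{D}
\end{equation}
where $\Gamma_{ll'}=(\tau_l,\Omega\tau_{l'})$. The relations $(\partial_{\theta_l}u,\Omega\,\partial_{I_l}u)=1$ and $\partial^2E/\partial I_l^2=-1+O(\ep)$ give
\begin{equation}
M(\lambda)=1+O(\ep),\qquad \Gamma_{ll'}=-2\ep J_{ll'}\sin(\theta_l-\theta_{l'})+O(\ep^2).
\label{Gamma}
\end{equation}
Moreover $\sum_l\tau_l=iu$, so $\Gamma\one=-\nabla P$, where $\one=(1,\dots,1)$.

By Rouch\'e's theorem $\det D$ has $2N$ zeros in $|\lambda|<1/2$, and these are the small eigenvalues. The matrix $D$ is real for real $\lambda$ and satisfies $D(\lambda)^T=D(-\lambda)$, so it is Hermitian for imaginary $\lambda$. It commutes with each lattice symmetry that fixes $u$ up to a constant phase. The following lemma adapts the familiar Krein-signature counts~\cite{kks} to Hessians whose eigenvalues have very different sizes.

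\begin{lemma}\label{count}
Let $W''$ be invertible on $\one^\perp$, with $n$ positive eigenvalues, and put $\Delta=\one^TM(0)\one-\nabla P^T(W'')^{-1}\nabla P$.

(i) If $n=0$, the state is stable.

(ii) If $n\ge1$ and $u$ is real, the state is unstable.

(iii) If $W''$ has an eigenvalue at least $c\ep$, with $c>0$ fixed and $\ep$ small, the state is unstable.

(iv) If $\Delta>0$, then $\lambda=0$ is a double zero of $\det D$, and the number of zeros in $(0,1/2)$ has the parity of $n$.
\end{lemma}

\begin{proof}
(i) The matrix $D(i\nu)$ has at least $N-1$ negative eigenvalues for small real $\nu$, and none for $\nu=\pm1/2$. This gives $2N-2$ nonzero imaginary zeros, counted with multiplicity. The other two lie at the origin, because $\det D$ is even and $W''\one=0$.

(ii) Complex conjugation gives $D(-\lambda)=D(\lambda)$, so $D$ is real symmetric for real $\lambda$. Its largest eigenvalue changes sign between $\lambda=0$ and $\lambda=1/2$.

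(iii) Any sequence of such states with $\ep\to0$ has a subsequence along which $W''/\ep$ tends to a symmetric matrix $W_*$ with a positive eigenvalue. Then $\ep^{-1}D(\sqrt\ep\mu)\to W_*-\mu^2$, and Hurwitz's theorem gives a zero with positive real part.

(iv) Eliminating $\one^\perp$ gives $N\det D=-\lambda^2\Delta\det(W''|_{\one^\perp})+O(\lambda^4)$. The sign of $\det D$ is thus $(-1)^{N-n}$ for small $\lambda>0$, while it is $(-1)^N$ at $\lambda=1/2$.
\end{proof}

We call $n$ the \emph{index} of the state.

\section{Analytical Results and Comparison}

We begin with the plaquette, whose sites $1,\dots,4$ are $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$. Let
\[
\cK=[-K,-\delta]\cup[0,K].
\]
Every fixed real $k$ lies in such a set. The statements below are uniform on $\cK$, so they also describe windows of $k$ that shrink with $\ep$.

\begin{theorem}\label{main}
There are thresholds
\begin{align*}
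k_1&=\ep+O(\ep^2), & k_2&=k_1+4\ep^3+O(\ep^4),\\
k_3&=1+2\ep+O(\ep^2), & k_5&=k_3+8\ep^3+O(\ep^4), & k_4&=k_5-32\ep^6+O(\ep^7),\\
k_{-2}&=-1+2\ep+O(\ep^2), & k_{-1}&=k_{-2}+8\ep^3+O(\ep^4),
\end{align*}
such that, for $k\in\cK$, the plaquette states are exactly those of Table~\ref{tab}. Each row gives one state, up to gauge, conjugation and the symmetries of the square. Away from the thresholds, $W''$ is invertible on $\one^\perp$ and has the listed index. The phases of vortex II satisfy
\begin{equation}
\cos a=(k-k_1)\,[1+O(\ep)],\qquad b=4\ep^{3/2}(k+\ep)\sqrt{k-k_1}\,[1+O(\ep)].
\label{ab}
\end{equation}
\end{theorem}

\begin{table}[h]
\caption{The plaquette states. Here $0<b<\pi$ and $0<a<\pi/2$. In the column ``Relation'', the formulas for $k$ hold up to $O(\ep^4)$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lllll}
State & Phases & Relation & Range & Index $n$\\ \hline
in-phase & $(0,0,0,0)$ & & all $k$ & $1$ below $k_{-2}$, then $3$\\
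out-of-phase & $(0,\pi,0,\pi)$ & & all $k$ & $0$ below $k_3$, then $2$\\
dipole & $(0,\pi,\pi,0)$ & & all $k$ & $3$ below $k_{-1}$, $2$ up to $k_5$, then $1$\\
one site flipped & $(0,0,\pi,0)$ & & all $k$ & $1$ below $k_2$, then $2$\\
symmetric vortex & $(0,\frac\pi2,\pi,\frac{3\pi}2)$ & & all $k$ & $2$ below $k_1$, then $0$\\
vortex I & $(0,b,\pi,-b)$ & $k=k_1+4\ep^3\cos^2b$ & $k_1<k<k_2$ & $2$\\
vortex II & $(0,a+b,\pi+b,\pi+a)$ & Eq.~(\ref{ab}) & $k_1<k<k_4$ & $1$\\
phase shift $(+)$ & $(0,b,\pi+b,\pi)$ & $k=k_3+4\ep^3(1+\cos b)$ & $k_3<k<k_5$ & $0$ below $k_4$, then $1$\\
phase shift $(-)$ & $(0,b,b,0)$ & $k=k_{-2}+4\ep^3(1-\cos b)$ & $k_{-2}<k<k_{-1}$ & $2$\\
diagonal shift & $(0,b,2b,b)$ & $\cos b=-1/k+O(\ep)$ & $k>k_3$ or $k<k_{-2}$ & $1$ if $k>0$, $2$ if $k<0$
\end{tabular}
\end{ruledtabular}
\end{table}

The first five rows and the last appear, at leading order, in Ref.~\cite{kev13}. The other four are new. Vortices I and II are asymmetric and have charge one.

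\begin{theorem}\label{stab}
Let $k\in\cK$.

(a) Suppose $k$ is not a threshold, and set aside vortex I and the symmetric vortex with $0\le k<k_1$. Then a state is stable if and only if $n=0$.

(b) The dipole has the real eigenvalue $\lambda=\sqrt{32}\,|k+\ep|\,\ep^2\,[1+O(\ep)]$.

(c) For some constant $C_0$, the symmetric vortex is stable for all $k\ge C_0\ep^2$.

(d) For some $\eta(\ep)>0$, vortex I is stable for $k_1<k<k_1+\eta(\ep)$.
\end{theorem}

To prove these theorems we use the orthonormal coordinates $A,B,C$ on $\one^\perp$ given by
\[
\theta=\bar\theta\,\one+\tfrac A2(1,1,-1,-1)+\tfrac B2(1,-1,-1,1)+\tfrac C2(1,-1,1,-1).
\]
With $\theta_1=0$, the phases are $\theta=-(0,\,B+C,\,A+B,\,A+C)$. The function $W$ is $2\pi$-periodic in each of $A,B,C$, and is unchanged when all three are shifted by $\pi$. The two mirrors parallel to the axes send $(A,B,C)$ to $(A,-B,-C)$ and $(-A,B,-C)$, and conjugation reverses all three signs. Hence $W$ is even in each variable separately. A diagonal mirror exchanges $A$ and $B$.

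It follows that $W$ is an analytic function of $X=\cos A$, $Y=\cos B$, $Z=\cos C$ on a fixed neighborhood of the cube $[-1,1]^3$. By Eq.~(\ref{W2}),
\begin{equation}
W={\rm const}-4\ep F,\qquad F=Z(X+Y)+kXY+O(\ep),
\label{F}
\end{equation}
and, exactly,
\begin{equation}
F(X,Y,Z)=F(Y,X,Z)=F(-X,-Y,-Z).
\label{sym}
\end{equation}
A point of the cube gives a state if and only if each coordinate is either \emph{pinned} at $\pm1$, or \emph{free} with the corresponding derivative of $F$ equal to zero. The Hessian splits accordingly. A pinned coordinate $X$ contributes the eigenvalue $4\ep XF_X$. The free coordinates contribute a block congruent to $-4\ep F''$, where $F''$ is their Hessian.

By Eq.~(\ref{sym}), it suffices to examine the interior, the faces $X=1$ and $Z=\pm1$, the edges $(1,\pm1,Z)$ and $(1,Y,\pm1)$, and the vertices. The edge $(1,1,Z)$ carries no state, since $F_Z=2+O(\ep)$ there.

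The remaining edges need a more accurate formula. Let $t_0,t_1,t_2$ be the entries of $T$ on a site, along a side and along a diagonal. Adjacent sites of the plaquette have two common outer neighbors, each of weight $k$, and opposite sites have none. Therefore
\begin{equation}
t_0=O(\ep^2),\qquad t_1=\ep+2k\ep^2+O(\ep^3),\qquad t_2=k\ep+O(\ep^3).
\label{t}
\end{equation}
On these edges the phases are $(0,\psi,\pi,\pi+\psi)$, $(0,\psi,\pi+\psi,\pi)$ or $(0,\psi,\psi,0)$. In each case the two mirrors, combined with conjugation and a constant phase where needed, fix the configuration and permute the sites transitively. All four $I_l$ are thus equal. Eliminating their common value from Eq.~(\ref{eff}) gives
\begin{equation}
W=\frac{2(\omega-Q)^2}{1+U/4}-8\ep^6+O(\ep^6|k|+\ep^7),\qquad \omega=1-t_0,\quad Q=t_1Z(X+Y)+t_2XY .
\label{edge}
\end{equation}
Here we used that, at $k=0$, the leading part of $Ge^{i\theta}$ has modulus $\ep$ on eight sites and vanishes elsewhere. We can write $e^{i\theta}=e+e^{i\psi}e'$ with real vectors $e,e'$. With $\alpha=Ge$ and $\beta=Ge'$,
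\begin{equation}
U=\sum_m(\alpha_m^2+\beta_m^2+2\alpha_m\beta_m\cos\psi)^2=U_0+U_1\cos\psi+4\rho\cos^2\psi,\qquad \rho=\sum_m\alpha_m^2\beta_m^2,
\label{U}
\end{equation}
where $U_0,U_1,\rho=O(\ep^4)$. The overlap $\rho$ is the sum of squares mentioned in the Introduction. A similar quartic term selects the relative phase of $p$-orbital condensates~\cite{liuwu}.

We now go through the cube.

\begin{enumerate}

\item \emph{The edge $(1,-1,Z)$.} This is the family $(0,\psi,\pi,\pi+\psi)$, with $\cos\psi=-Z$. Here $Q=-t_2$ is constant, and Eq.~(\ref{sym}) makes $W$ and $U$ even in $Z$. We have $e=(1,0,-1,0)$ and $e'=(0,1,0,-1)$. At the site $(0,-1)$, the first two terms of $G$ give
\[
\alpha=\ep+O(\ep^2),\qquad \beta=k\ep+(1-k^2)\ep^2+O(\ep^3)=\ep(k+\ep)[1+O(\ep)]\quad(k\in\cK).
\]
The same value of $\alpha^2\beta^2$ occurs at all eight nearest neighbors of the plaquette. On its diagonals, $\alpha\beta=0$ by symmetry. The remaining sites contribute $O(\ep^8)$ in total. Hence $\rho=8\ep^4(k+\ep)^2[1+O(\ep)]$. On $\cK$ the remainder in Eq.~(\ref{edge}) is $O(\ep\rho)$, and we obtain
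\begin{equation}
F_Z(1,-1,Z)=8\ep^3(k+\ep)^2Z\,[1+O(\ep)].
\label{FZ}
\end{equation}
The only state in the open edge is therefore the symmetric vortex, $Z=0$. Its Hessian is negative in the $C$ direction.

\item \emph{The interior.} Put $s=X+Y$ and $x=(X-Y)/2$, so that $F=Zs+k(s^2/4-x^2)+O(\ep)$. At fixed $x$, Eq.~(\ref{sym}) makes $F$ even under $(s,Z)\to(-s,-Z)$. The map $(s,Z)\mapsto(F_s,F_Z)$ is $C^1$-close to an invertible linear map, so it vanishes only at $s=Z=0$. There the $(s,Z)$ block of $F''$ is a saddle, decoupled from $x$.

Write $F(x,-x,0)=f(x^2)$. Since $f'=-k+O(\ep)$, there is an analytic function $\kappa=O(\ep)$ with
\begin{equation}
f'(y)=-[k-\kappa(y,\ep)]\,[1+O(\ep)].
\label{fprime}
\end{equation}
The interior states are the center $x=0$, which has one site flipped, and the solutions of $k=\kappa(x^2,\ep)$. The latter have phases $(0,b,\pi,-b)$, with $\cos^2b=1-x^2$.

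For $k=O(\ep)$ we have $U=8\ep^4+O(\ep^5)$. By Eq.~(\ref{W4}), $\kappa$ can then be computed from $W^0$ with an error $O(\ep^4)$. This is a four-site problem of the kind studied in Ref.~\cite{els}. By symmetry $w=(r_1,re^{ib},-r_3,re^{-ib})$, and the equations are
\begin{align*}
(\omega-r^2)re^{ib}&=t_1(r_1-r_3)+t_2re^{-ib},\\
(\omega-r_1^2)r_1&=2t_1r\cos b-t_2r_3,\\
-(\omega-r_3^2)r_3&=2t_1r\cos b+t_2r_1 .
\end{align*}
Let $\sin b\cos b\ne0$, which forces $t_2\ne0$. The first equation gives $r^2=\omega+t_2$ and $t_1(r_1-r_3)=-2t_2r\cos b$. The difference of the other two gives $r_1^2-r_1r_3+r_3^2=\omega+t_2$, and their sum then gives $r_1r_3=t_1^2/t_2-t_2$. Comparing the two resulting expressions for $(r_1-r_3)^2$, we find
\[
t_2-\frac{t_1^2}{\omega+2t_2}=\frac{4t_2^3(\omega+t_2)}{t_1^2(\omega+2t_2)}\cos^2b .
\]
The right side is $O(\ep^4)$, so $t_2=\ep^2+O(\ep^3)$, and the right side is in fact $4\ep^4\cos^2b+O(\ep^5)$. The left side is independent of $b$ and has $k$-derivative $\ep+O(\ep^2)$. Thus
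\begin{equation}
\kappa(y,\ep)=k_1+4\ep^3(1-y)+O(\ep^4),\qquad k_1:=\kappa(1,\ep)=\ep+O(\ep^2).
\label{kappa}
\end{equation}
In particular, $\kappa$ is strictly decreasing in $y$. Vortex I exists exactly for $k_1<k<k_2:=\kappa(0,\ep)$. It has $F_{xx}=4x^2f''<0$, so $n=2$.

At the center $F_{xx}=2f'(0)$, and at the symmetric vortex $XF_X=YF_Y=f'(1)$. Equation~(\ref{fprime}) and item 1 now give the indices of these two states.

\item \emph{The face $X=1$.} Here $(F_Y,F_Z)=(Z+k,\,1+Y)+O(\ep)$. For $|k|$ at most slightly larger than one, this map has a unique zero $(Y_*,Z_*)=(-1,-k)+O(\ep)$ in a neighborhood of the face. For larger $|k|$ it has none on the face. The question is on which side of the edge $Y=-1$ the zero lies.

At $k=k_1$ the zero is $(-1,0)$, by item 2. Also $\partial_kZ_*=-1+O(\ep)$ and $F_{YZ}=1+O(\ep)$. Together with Eq.~(\ref{FZ}), this yields
\begin{equation}
Z_*=-(k-k_1)[1+O(\ep)],\qquad 1+Y_*=-8\ep^3(k+\ep)^2Z_*\,[1+O(\ep)].
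\label{star}
\end{equation}
The zero is in the open face exactly when $-1<Z_*<0$. This means $k_1<k<k_4$, where $k_4=1+O(\ep)$ is defined by $Z_*=-1$. Setting $B=\pi-b$ and $C=\pi-a$ gives vortex II and Eq.~(\ref{ab}). Its successive phase differences, $a+b$, $\pi-a$, $a-b$ and $\pi-a$, lie in $(-\pi,\pi)$ and sum to $2\pi$, so its charge is one.

The free block is a saddle. Evenness in $(s,Z)$ gives $F_X+F_Y=2F_s=2Z[1+O(\ep)]+O(s)$. Since $F_Y=0$ and $s=O(\ep^3Z_*)$, we have $F_X<0$, and so $n=1$.

For fixed $k$ this settles the conjecture of Ref.~\cite{kev13}. Apart from multiples of $\pi/2$, the phases $(0,a,\pi,\pi+a)$ are a limit of states as $\ep\to0$ if and only if $0<k<1$ and $\cos a=\pm k$. These are points of the family at which one more eigenvalue of the leading-order Hessian vanishes.

\item \emph{The edges $(1,Y,-\sigma)$, with $\sigma=\pm1$.} Since $F_Y=k-\sigma+O(\ep)$, we can write
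\begin{equation}
F_Y(1,Y,-\sigma)=[k-\kappa_\sigma(Y)]\,[1+O(\ep)],\qquad \kappa_\sigma=\sigma+O(\ep).
\label{FY}
\end{equation}
Now $e=(1,0,0,-\sigma)$, $e'=(0,1,-\sigma,0)$ and $\cos\psi=-\sigma Y$. The four sites directly above and below the plaquette give $\rho=4k^2\ep^4+O(\ep^5)$. Also $Q=-\sigma t_1+(t_2-\sigma t_1)Y$. By Eqs.~(\ref{edge}) and (\ref{U}), the condition $W_Y=0$ reads
\[
t_2-\sigma t_1=\tfrac18\sigma U_1-4\ep^4Y+O(\ep^5).
\]
With Eq.~(\ref{t}) this gives
\begin{equation}
\kappa_\sigma(Y)=\kappa_\sigma(0)-4\ep^3Y+O(\ep^4),\qquad \kappa_\sigma(0)=\sigma+2\ep+O(\ep^2).
\label{ks}
\end{equation}
Define $k_3=\kappa_+(1)$, $k_5=\kappa_+(-1)$, $k_{-2}=\kappa_-(1)$ and $k_{-1}=\kappa_-(-1)$. Each edge carries exactly one state in the corresponding window and none outside it. These are the phase-shift states $(\pm)$.

On them $F_{YY}=4\ep^3[1+O(\ep)]>0$. The symmetry $X\leftrightarrow Y$ implies
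\begin{equation}
F_X-F_Y=(Y-X)[k+O(\ep)],
\label{XY}
\end{equation}
so $XF_X$ has the sign of $-\sigma$. For $\sigma=-1$, Eq.~(\ref{FZ}) and $F_{YZ}>0$ give $ZF_Z>0$, and hence $n=2$.

For $\sigma=1$, the function $F_Z=1+Y+O(\ep)$ increases with $Y$ along the branch. It vanishes where vortex II arrives, which by Eq.~(\ref{star}) is at $1+Y=8\ep^3[1+O(\ep)]$. Equation~(\ref{ks}) then gives $k_4=k_5-32\ep^6+O(\ep^7)$. Moreover $ZF_Z<0$ and $n=0$ for $k<k_4$, while $n=1$ for $k>k_4$.

\item \emph{The faces $Z=\pm1$.} The two faces are equivalent, and we use $Z=-\sigma$ with $\sigma={\rm sign}\,k$. Since $F_Y=kX-\sigma+O(\ep)$, there is no state for $|k|<1/2$. For $|k|\ge1/2$, Eq.~(\ref{XY}) forces $X=Y$.

The function $\sigma F_Y(X,X,-\sigma)=|k|X-1+O(\ep)$ is increasing in $X$ and negative at $X=0$. It has a zero with $X<1$ exactly when it is positive at $X=1$. By Eq.~(\ref{FY}), this means $k>k_3$ or $k<k_{-2}$. We recover the branch $(0,b,2b,b)$ of Ref.~\cite{kev13}, now with its exact end points. The free block is a saddle and $ZF_Z=-2\sigma X+O(\ep)$, which gives the index.

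\item \emph{The vertices.} These are always states. The vertex $(1,1,-\sigma)$ is out of phase for $\sigma=1$ and in phase for $\sigma=-1$. There $XF_X=YF_Y$ has the sign of $k-\kappa_\sigma(1)$, and $ZF_Z=-2\sigma+O(\ep)$.

At the dipole $(1,-1,-1)$, Eqs.~(\ref{sym}) and (\ref{FY}) show that $XF_X$ has the sign of $k_{-1}-k$ and $YF_Y$ has the sign of $k_5-k$. By Eq.~(\ref{FZ}), the third eigenvalue is
\begin{equation}
4\ep ZF_Z=32\ep^4(k+\ep)^2[1+O(\ep)]>0 .
\label{dip}
\end{equation}

\end{enumerate}

This exhausts the cube and proves Theorem~\ref{main}. As a check, take $k_2<k<k_3$. Modulo gauge only, the first five rows of Table~\ref{tab} contain $1,1,2,4,2$ states, and vortex II contains $8$. The sum of $(-1)^n$ over these $18$ states is $-1+1+2+4+2-8=0$. This is the Euler characteristic of the three-torus, as Morse theory requires.

\begin{proof}[Proof of Theorem~\ref{stab}]
(a) Parts (i) and (ii) of Lemma~\ref{count} cover the states with $n=0$ and the real states. Part (iii) covers the three complex states with $k<0$. Indeed, $XF_X=-k+O(\ep)$ for the symmetric vortex, $XF_X+ZF_Z=2+O(\ep)$ for the phase shift $(-)$, and $ZF_Z=2/|k|+O(\ep)$ for the diagonal shift.

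The remaining states have $n=1$, so by part (iv) it suffices to show $\Delta>0$. At a critical point, Eqs.~(\ref{power}) and (\ref{F}) give $\nabla P=4\ep^2\partial_\ep\nabla_\theta F$, whose pinned components vanish. Therefore
\begin{equation}
\Delta=4+O(\ep)+4\ep^3(\partial_\ep\nabla F)^T(F'')^{-1}(\partial_\ep\nabla F),
\label{Delta}
\end{equation}
where the derivatives are taken in the free coordinates. On the faces $(F'')^{-1}$ is bounded, and for the phase shift $(+)$ it is positive. In both cases $\Delta>0$.

(b) Both mirrors fix the dipole up to sign, so $D$ is diagonal in the coordinates $\bar\theta,A,B,C$. The dipole is real, so $\Gamma=0$. The $C$ entry is thus the quantity (\ref{dip}) minus $\lambda^2[1+O(\ep)]$.

(c) For $k>k_1$ we have $n=0$, so let $0\le k\le k_1$. At the symmetric vortex $D$ is circulant. Let $d_j(\lambda)$ be its eigenvalue on the vector $(i^{jl})_l$. Each $d_j$ has two zeros and is real on the imaginary axis. The entry $d_0$ has a double zero at the origin. The entry $d_2$ has two imaginary zeros of size $O(\ep^2)$, by item 1. The zeros of $d_3$ are conjugate to those of $d_1$. Finally, Eqs.~(\ref{Gamma}) and (\ref{fprime}) give
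\[
d_1(i\nu)=-4\ep(k-k_1)[1+O(\ep)]+4\ep\nu\,[1+O(\ep)]+\nu^2[1+O(\ep)].
\]
At $\nu=-2\ep$ this equals $-4\ep k+O(\ep^3)$, which is negative for $k\ge C_0\ep^2$. It is positive at $\nu=\pm1/2$, so both zeros are imaginary.

(d) At $k=k_1$, the zeros of $d_1$ are $0$ and $-4i\ep+O(\ep^2)$. Thus $\det D$ has a fourfold zero at the origin and four simple imaginary zeros. As $k$ decreases to $k_1$, vortex I tends to the symmetric vortex. Near this point the four simple zeros remain imaginary, by the symmetry $\lambda\to-\bar\lambda$. Two zeros stay at the origin, and the last pair $\pm\lambda$ is real or imaginary.

In Eq.~(\ref{Delta}) only the $x$ direction contributes. Equations~(\ref{fprime}) and (\ref{kappa}) give $\partial_\ep F_x=2x[1+O(\ep)]$ and $F_{xx}=-16\ep^3x^2[1+O(\ep)]$, so $\Delta=3+O(\ep)$. Since $n=2$, Lemma~\ref{count}(iv) excludes a single real pair.
\end{proof}

We can now compare with the picture near $k=1$ given in Ref.~\cite{kev13}. At $k_3$ the out-of-phase state loses stability, and two branches leave it: the unstable diagonal shift and the stable phase shift $(+)$. The latter loses stability at $k_4$, where vortex II ends on it, and it reaches the dipole at $k_5$. The dipole therefore does not inherit stability, and for $k>k_5$ the symmetric vortex is the only stable state. For $\ep=0.005$ and $k=1.5$, the values used in Ref.~\cite{kev13}, the leading term in Theorem~\ref{stab}(b) is about $2\times10^{-4}$. So slow a growth is easy to miss in a simulation.

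Vortex II does not depend on the interaction having a short range.

\begin{corollary}
Let $J_{ll'}=J(|l-l'|)$ for $l\ne l'$ be positive, summable and strictly decreasing with distance, with $J(1)=1$ and $J(\sqrt2)=k$. For small $\ep$ there are exactly $18$ plaquette states modulo gauge. Eight of them are asymmetric vortices of type II, with $\cos a=k+O(\ep)$ and $b$ of exact order $\ep^{3/2}$. Only the out-of-phase state and the two symmetric vortices are stable.
\end{corollary}

\begin{proof}
Section II, Eqs.~(\ref{F}), (\ref{sym}) and (\ref{U}), and Eq.~(\ref{edge}) with a remainder $O(\ep^6)$, use only the boundedness and symmetry of $\cL$. In item 1 we now have $\rho=\rho_0\ep^4+O(\ep^5)$, and the site $(0,-1)$ alone shows that
\[
\rho_0\ge[1-J(\sqrt5)]^2\,[k-J(2)]^2>0 .
\]
Hence $F_Z(1,-1,Z)=\rho_0\ep^3Z[1+O(\ep)]$, and item 3 gives $b^2=2\rho_0k\ep^3[1+O(\ep)]$. Since $0<k<1$ is fixed, all other existence statements and signs follow from the leading term of $F$, as above. The proof of Theorem~\ref{stab}(a) is unchanged.
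\end{proof}

Finally, we return to Eq.~(\ref{dnls}) and consider the eight sites around the origin. We label them $j=0,\dots,7$ counterclockwise from $(1,0)$, so that the corners have odd $j$. The vortex of charge $S=2$ has $\theta_j=j\pi/2$. It is unstable for $k=0$~\cite{pkf}. Other ways of stabilizing charge two use an inert central site or a rhombic contour~\cite{s2}, or a further coupling at distance two~\cite{kev09}.

\begin{theorem}\label{two}
The phases $\theta_j=j\pi/2$ give a state. There is a threshold $k_c(\ep)=1/\sqrt2+O(\ep)$ such that, for $\delta\le|k|\le K$, this state is stable if and only if $k\ge k_c(\ep)$.
\end{theorem}

\begin{proof}
The maps $\theta_j\to-\theta_{-j}$ and $\theta_j\to\pi-\theta_{2-j}$ preserve $W$ and fix these phases. The gradient $g$ of $W$ therefore obeys $g_j=-g_{-j}=-g_{2-j}$, which forces $g=0$.

A quarter turn multiplies the state by $-1$. Hence $D$ splits into four $2\times2$ blocks, with wave numbers $p=0,\pm\pi/2,\pi$. Each block has one side component and one corner component, and its determinant has four zeros.

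Perturb the phases by $q_j$. At first order in Eq.~(\ref{W2}), only the diagonal bonds contribute a quadratic term, namely $-\ep k\sum_{j\ {\rm even}}(q_{j+2}-q_j)^2$. The side entry of $W''$ is thus $-8\ep k\sin^2(p/2)+O(\ep^2)$, and the mixed entries are $O(\ep^2)$. For $k\le-\delta$ the state is unstable by Lemma~\ref{count}(iii). From now on let $k\ge\delta$.

To find the corner entry, set $q_j=0$ for even $j$. Then $h_j=0$ at the corners, and $h_j=-2k-\sin q_{j+1}+\sin q_{j-1}$ at the sides. In the last sum of Eq.~(\ref{W2}), the outer site facing side $j$ contributes the quadratic term $k^2(q_{j+1}-q_{j-1})^2$. The origin contributes $k^2(q_1-q_3+q_5-q_7)^2$, and the other sites contribute none. The quadratic part of $W$ is therefore
\[
\ep^2\Big[\big(\tfrac12-k^2\big)\sum_{j\ {\rm even}}(q_{j+1}-q_{j-1})^2-k^2(q_1-q_3+q_5-q_7)^2\Big]+O(\ep^3).
\]
The corner entry of $W''$ is $\ep^2(2-4k^2)$ for $p=\pm\pi/2$ and $\ep^2(4-16k^2)$ for $p=\pi$, up to $O(\ep^3)$.

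Consider the block $p=\pi/2$; the block $p=-\pi/2$ has the conjugate zeros. Two zeros lie at $\pm2i\sqrt{k\ep}\,[1+o(1)]$. They are simple, and hence imaginary. For the other two, put $\lambda=i\ep\nu$ with $\nu$ bounded. By Eq.~(\ref{Gamma}), the corner entry of $\Gamma$ is $O(\ep^2)$ and its other entries are $O(\ep)$. The determinant of the block is then
\[
-4k\ep^3\,[\nu^2+2-4k^2+O(\ep)].
\]
The bracket is analytic, and real for real $\nu$. By the Weierstrass preparation theorem, its zeros are those of a real quadratic polynomial with discriminant $16k^2-8+O(\ep)$. This discriminant increases strictly with $k$ and vanishes at a single point $k_c=1/\sqrt2+O(\ep)$. For $k<k_c$ there is an eigenvalue with positive real part. For $k\ge k_c$ all four zeros of the block are imaginary.

It remains to treat the other two blocks for $k\ge k_c$. The block $p=\pi$ of $W''$ is negative definite. The block $p=0$ contains the gauge mode and the relative phase $\psi$ in $e^{i\theta}=e+e^{i\psi}e'$, where $e$ and $e'$ are the alternating signs on the sides and on the corners. These two vectors have opposite parity under reflection in the horizontal axis. Thus $T$ does not couple them, $W^0$ is independent of $\psi$, and $U_1=0$ in Eq.~(\ref{U}). The eight sites equivalent to $(2,1)$ give $\rho=8k^2\ep^4+O(\ep^5)$. By Eq.~(\ref{W4}),
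\[
W={\rm const}-16k^2\ep^4\cos^2\psi+O(\ep^5),
\]
which has a nondegenerate maximum at $\psi=\pi/2$. The argument of Lemma~\ref{count}(i), applied to each of these two blocks, shows that all their zeros lie on the imaginary axis.
\end{proof}

The value $1/\sqrt2=0.707\ldots$ agrees with the threshold $k\approx0.7$ computed in Ref.~\cite{kev13}.

\section{Conclusions and Future Challenges}

We have determined all plaquette states of the weakly coupled DNLS lattice with diagonal interactions. Two families of asymmetric vortices leave the symmetric vortex at $k\approx\ep$. One is stable near its origin and ends almost at once on a real state. The other is unstable and survives up to $k\approx1$, where it ends on a branch of phase-shift states that is stable up to that point. This branch connects the out-of-phase state to the dipole, which never becomes stable. For the vortex of charge two, a second-order calculation and a fourth-order overlap give a sharp threshold.

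Several questions remain. We have not decided the stability of the symmetric vortex for $0\le k<C_0\ep^2$, nor how far the stability of vortex I extends. Our results cover every fixed negative $k$, but they are not uniform as $k$ increases to zero. The reason is that the leading overlap in Eq.~(\ref{FZ}) cancels near $k=-\ep$. Our stability statements are spectral, and we give no numerical value for $\ep_0$.

It would be useful to follow the new branches numerically to larger coupling, where their windows may be wide enough to observe. Another natural step is to apply the same combination of symmetry coordinates and tail overlaps to larger contours and to vortex cubes in three dimensions.

\end{document}
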